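\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\FA}{{\mathcal F}}
\newcommand{\MA}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\def\qed{\hfill $\Box$\medskip}

\begin{document}

\title{A Short Proof of the Simultaneous Small Noise Limit\\
for Slow-Fast Coupled Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Athreya, Borkar, Suresh Kumar and Sundaresan studied the system
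\begin{eqnarray*}
dX^\eps_t &=& b(X^\eps_t,Y^\eps_t)\,dt+\eps^\alpha\,dB_t,\\
dY^\eps_t &=& -\frac1\eps\nabla_yU(X^\eps_t,Y^\eps_t)\,dt
+\frac{s(\eps)}{\sqrt\eps}\,dW_t,
\end{eqnarray*}
with $0<\alpha<1$. Their main theorem says that if $s(\eps)\to0$ slowly
enough, then the velocity of any weak limit point $X$ of $X^\eps$ is an
average of $b(X_t,\cdot)$ over the global minima of $U(X_t,\cdot)$. We give a
short, self-contained proof based on one change of measure and one reflection
coupling. It needs fewer hypotheses and works for every $\alpha>0$. We also
recover their determinantal formula for the weights in the average. Their
further assertion that $X$ is a Filippov solution needs an extra hypothesis:
we supply one, and give a counterexample without it.
\end{abstract}

\section{Introduction}

This article concerns the limit as $\eps\to0$ of the slow-fast diffusion
\begin{eqnarray}
dX^\eps_t &=& b(X^\eps_t,Y^\eps_t)\,dt+\eps^\alpha\,dB_t, \label{slow}\\
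dY^\eps_t &=& -\frac1\eps\nabla_yU(X^\eps_t,Y^\eps_t)\,dt
+\frac{s(\eps)}{\sqrt\eps}\,dW_t \label{fast}
\end{eqnarray}
in $\R^d\times\R^m$, driven by independent standard Brownian motions $B$ and
$W$. Suppose that $s(\eps)^2$ tends to zero no faster than a large enough
multiple of $1/\ln(1/\eps)$. Athreya, Borkar, Suresh Kumar and Sundaresan
\cite[Theorem 1.3]{ABKS} showed that each weak limit point of $X^\eps$ then
obeys
\[
\frac{d}{dt}X_t=\int b(X_t,y)\,\nu_t(dy),
\]
with $\nu_t$ a probability measure on the global minima of $U(X_t,\cdot)$. Our
purpose is to give a simpler proof of this theorem (see Theorem \ref{main1}).

The proof in \cite{ABKS} follows the conditional law of $Y^\eps$ given the past
of $X^\eps$. It derives a nonlinear filtering equation for that law, and
combines it with the small noise spectral gap asymptotics of Hwang and Sheu
\cite{HS90}, an ultracontractivity bound, and the gradient estimate of Priola
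and Wang \cite{PW06}. None of these is needed here. We look instead at a single
time window of length $\sqrt\eps$. The window is short enough that the slow
variable can be frozen at a vanishing cost in relative entropy, by Girsanov's
theorem. It is long enough that two mirror coupled copies of the frozen process
meet, by It\^o's formula. So at the end of the window the law of $Y^\eps$ is
close to a Gibbs measure, and Gibbs measures concentrate on global minima.

Each of these tools is well known. Freezing the slow variable on short windows
is due to Khasminskii \cite{K68}; see also \cite[Chapter 7]{FW12}. Comparison
with a frozen diffusion by a change of measure is familiar from simulated
annealing \cite{CHS87}, and the pairing of Girsanov's theorem with Pinsker's
inequality from the analysis of Langevin sampling \cite{D17}. Pepin \cite{P17}
uses decoupling and entropy estimates for averaging. Reflection coupling is due
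to Lindvall and Rogers \cite{LR86}, and our concave function of the distance is
of the kind used in \cite{CL89,PW06,E16}. We pass to the limit with occupation
measures, as in Kurtz \cite{K92}.

We know of no other proof of the theorem. The work closest to ours in method is
that of Sun, Wang and Xie \cite{SWX25}, who use an asymptotic reflection
coupling to prove averaging when the fast drift is dissipative only at large
distances. There the fast noise does not vanish, that is, $s(\eps)=1$. The
filtering approach to averaging has been developed further by Anugu and Borkar
\cite{AB25}. Landim and Lee \cite{LL26} treat logarithmically small noise in
one dimension, for a potential whose slow variation is prescribed in advance.

The second result of \cite{ABKS}, Theorem 1.6 there, identifies $\nu_t$ by
Laplace's method while $X_t$ is outside a Lebesgue null set, and concludes that
$X$ is a Filippov solution of the resulting equation. The identification
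follows quickly from our argument. The Filippov conclusion, however, is false
as stated, because $X$ can be trapped in the null set (Example \ref{counter}).
We prove it under an additional hypothesis in Theorem \ref{main2}.

\subsection{Main Result}

We write $|\cdot|$ for the Euclidean norm and the associated operator norm,
$\B(z,r)$ for the open ball with centre $z$ and radius $r$, and $\nu(f)$ for
$\int f\,d\nu$. Fix $\alpha>0$, $T>0$ and an initial state $(x_0,y_0)$ for
\eqref{slow}--\eqref{fast}. Our hypotheses are as follows.

\begin{enumerate}
\item[(B1)] The function $b:\R^d\times\R^m\to\R^d$ is bounded and locally
Lipschitz, and for some $K_1$ we have $|b(x,y)-b(x',y)|\le K_1|x-x'|$ for all
$x,x',y$.
\item[(U1)] The function $U:\R^d\times\R^m\to\R$ is $C^2$, and for some $K_2$
we have $|\nabla_yU(x,y)-\nabla_yU(x',y)|\le K_2|x-x'|$ for all $x,x',y$.
\item[(U2$'$)] For some $R,M,K_3>0$ and every $x$,
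\[
D^2_yU(x,y)\ge K_3I\ \mbox{ if }|y|>R,\qquad
\max\{|\nabla_yU(x,y)|,|D^2_yU(x,y)|\}\le M\ \mbox{ if }|y|\le R.
\]
\end{enumerate}
As in \cite{ABKS}, let $g\ge0$ be any continuous function on $(0,\infty)$ such
that, for all $x$ and all $y\ne z$,
\begin{equation}\label{defg}
-\Big\langle\nabla_yU(x,y)-\nabla_yU(x,z),\frac{y-z}{|y-z|}\Big\rangle
\le g(|y-z|),\qquad\mbox{and}\qquad\Gamma:=\int_0^\infty g(r)\,dr<\infty.
\end{equation}
Such a function exists by Proposition \ref{p:apriori}(a) below.
\begin{enumerate}
\item[(S1$'$)] The positive function $s$ satisfies $\lim_{\eps\to0}s(\eps)=0$
and $s(\eps)^2\ge C/\ln(1+1/\eps)$ for some $C>\Gamma$.
\end{enumerate}

\begin{remark}\label{compare}
The hypotheses of \cite[Theorem 1.3]{ABKS} imply these. Assumptions (B1) and
(U1) are the same, and (U2$'$) is part of their (U2). Their (S1) asks for
$C>2(\Lambda+2\Gamma)/(1-\alpha)$, with $0<\alpha<1$ and a constant
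$\Lambda\ge0$, and so forces $C>4\Gamma$. We do not use the ultracontractivity
condition in their (U2), or their assumption (U3) on critical points and
action functionals. The case $\alpha>1$, which is included here, is listed as
open in \cite{ABKS}.
\end{remark}

\begin{theorem}\label{main1}
Let {\rm (B1), (U1), (U2$'$)} and {\rm (S1$'$)} hold. Every sequence
$\eps_n\downarrow0$ has a subsequence along which $X^{\eps_n}$ converges in law
in $C([0,T];\R^d)$. Almost surely, the limit $X$ satisfies
\begin{equation}\label{limit}
X_t=x_0+\int_0^t\int b(X_r,y)\,\nu_r(dy)\,dr,\qquad0\le t\le T,
\end{equation}
where $(\nu_r)$ is a measurable family of probability measures and $\nu_r$ is
supported on $\arg\min U(X_r,\cdot)$.
\end{theorem}

As in \cite{ABKS}, where it is written $\nu_r^{0,X_r}$, the measure $\nu_r$ may
depend on the sample point and on the subsequence.

To say more about $\nu_r$, let $D_L$ be the set of $x$ for which $U(x,\cdot)$
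has exactly $L$ global minima $y_1(x),\dots,y_L(x)$, each with positive
definite Hessian $H_i(x)=D_y^2U(x,y_i(x))$. Let $F$ be the union of the
interiors of the sets $D_L$, $L\ge1$. For $x\in F$ put
\begin{equation}\label{defh}
\nu^{0,x}=\frac{\sum_i(\det H_i(x))^{-1/2}\,\delta_{y_i(x)}}
{\sum_i(\det H_i(x))^{-1/2}},\qquad h(x)=\int b(x,y)\,\nu^{0,x}(dy).
\end{equation}
The next assumption, taken from \cite{ABKS}, ensures that $h$ is defined almost
everywhere.
\begin{enumerate}
\item[(U4)] The set $F^c$ is Lebesgue null.
\end{enumerate}

\begin{definition}
Let $h_E(x)$ be the intersection of the closed convex hulls of the sets
$h(\B(x,r)\setminus N)$, over all $r>0$ and all null sets $N\supset F^c$. A
Filippov solution of $\dot x=h(x)$ is an absolutely continuous path with
$\dot x(t)\in h_E(x(t))$ for almost every $t$.
\end{definition}

Our last assumption does not appear in \cite{ABKS}.
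\begin{enumerate}
\item[(U5)] If $x\notin F$ and $y\in\arg\min U(x,\cdot)$, then
$b(x,y)\in h_E(x)$.
\end{enumerate}

\begin{theorem}\label{main2}
In Theorem \ref{main1} the family $(\nu_t)$ can be chosen so that the following
hold almost surely.
\begin{enumerate}
\item[(a)] For almost every $t$ with $X_t\in F$, we have $\nu_t=\nu^{0,X_t}$
and $\dot X_t=h(X_t)$.
\item[(b)] Under {\rm (U4)} and {\rm (U5)}, $X$ is a Filippov solution of
$\dot x=h(x)$.
\end{enumerate}
\end{theorem}

{\bf Future Directions:} We do not claim that the threshold $C>\Gamma$ is
sharp. By analogy with annealing, one expects the best constant to be governed
by the barrier heights of $U(x,\cdot)$. It would also be interesting to know
which velocities are selected on $F^c$ when (U5) fails.

\subsection{Examples}

The two examples below explain the role of (U5).

\subsubsection{Minima that Merge or Trade Places}

\begin{example}\rm
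Assume (U4) and let $x\notin F$. Suppose that for each global minimum $y$ of
$U(x,\cdot)$ there are points $x_n\in F$, $x_n\to x$, along which all global
minima of $U(x_n,\cdot)$ tend to $y$. Then $h(x_n)\to b(x,y)$. Since $h$ is
continuous on the open set $F$ (Lemma \ref{l:laplace}), this gives
$b(x,y)\in h_E(x)$. So (U5) holds where several minima merge into a unique
one, and where the unique global minimum passes from one well to a second.
These are the two mechanisms illustrated in \cite[Section 1.2]{ABKS}.
\end{example}

\subsubsection{A Limit that is not a Filippov Solution}

\begin{example}\label{counter}\rm
Let $d=m=1$, $x_0=0$, and
\[
b(x,y)=-\cos(\pi y),\qquad
U(x,y)=y^4(y^2-1)^2+\frac{x^2}{1+x^2}\cdot\frac{(y^2-1)^2}{1+y^4}.
\]
For $x\ne0$ the global minima are $\pm1$, and they are nondegenerate. For $x=0$
there is a third, flatter one at $y=0$. Thus $F=\R\setminus\{0\}$ and
$h\equiv1$, and the only Filippov solution starting at $0$ is $x(t)=t$.

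In Appendix \ref{a:counter} we check that $b$ and $U$ satisfy all the
hypotheses of \cite[Theorem 1.6]{ABKS}, and we prove that $X^\eps$ converges to
the constant path $0$ for every $\alpha>0$ and every $s$ satisfying (S1$'$).
The reason is that the flat well carries almost all the Gibbs mass while
$|x|\le s(\eps)$. The averaged drift is negative on this interval, and noise of
size $\eps^\alpha$ is too weak to carry $X^\eps$ across it.
\end{example}

{\bf Layout of the paper:} Section \ref{s:main} deduces the theorems from three
propositions, which are proved in Sections \ref{s:apriori}, \ref{s:average} and
\ref{s:gibbs}. The proof of Theorem \ref{main1} does not use the appendices.
Appendix \ref{a:laplace} contains the Laplace asymptotics for Theorem
\ref{main2}, and Appendix \ref{a:counter} completes Example \ref{counter}.

{\bf Convention on constants:} From now on (B1), (U1), (U2$'$) and (S1$'$) are
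in force, $\sigma$ stands for $s(\eps)$, and $\eps<1$ is small enough that
$\sigma\le1$. The positive constants $c,c_1,c_2,\dots$ never depend on $\eps$,
on the variables $x,y,t$, or on a test function. The same is true of the
threshold in the phrase ``for small $\eps$''. The value of $c$ may change from
line to line.

\section{Proof of Theorem \ref{main1} and Theorem \ref{main2}}\label{s:main}

If the slow variable is held at $x$ and time is measured in units of $\eps$,
then \eqref{fast} becomes the frozen equation
\begin{equation}\label{frozen}
dZ_u=-\nabla_yU(x,Z_u)\,du+\sigma\,dW_u.
\end{equation}
Its Gibbs measure is the probability measure $\nu^{\eps,x}$ with density
proportional to $e^{-2U(x,\cdot)/\sigma^2}$. The first proposition collects the
consequences of convexity at infinity; compare \cite[Appendix A]{ABKS}.

\begin{proposition}\label{p:apriori}{\bf (A priori bounds)}
Let $A=2R(M+K_3)$.
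\begin{enumerate}
\item[(a)] For all $x,y,z$,
$\ \langle\nabla_yU(x,y)-\nabla_yU(x,z),y-z\rangle\ge K_3|y-z|^2-A|y-z|$.
\item[(b)] The system \eqref{slow}--\eqref{fast} and equation \eqref{frozen}
have unique strong solutions for all time, and $\nu^{\eps,x}$ is well defined.
Moreover $\E|Y^\eps_t|^2\le c$ and $\int|y|^2\,\nu^{\eps,x}(dy)\le c$.
\end{enumerate}
\end{proposition}

Call a continuous function $\phi$ on $\R^d\times\R^m$ {\it admissible} if
\[
\|\phi\|_*:=\|\phi\|_\infty+\sup_{x\ne x',\,y}
\frac{|\phi(x,y)-\phi(x',y)|}{|x-x'|}<\infty,
\]
and write $\bar\phi^\eps(x)=\int\phi(x,y)\,\nu^{\eps,x}(dy)$. The next estimate
is the heart of the proof.

\begin{proposition}\label{p:average}{\bf (Averaging estimate)}
There is $\kappa>0$ such that, for small $\eps$, all admissible $\phi$ and all
$t\in[0,T]$,
\[
\E\left|\int_0^t\big(\phi(X^\eps_r,Y^\eps_r)-\bar\phi^\eps(X^\eps_r)\big)\,dr
\right|\le c\,\|\phi\|_*\,\eps^\kappa.
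\]
\end{proposition}

The third proposition is elementary and also appears as
\cite[Lemma C.1(a)]{ABKS}. We include its proof.

\begin{proposition}\label{p:gibbs}{\bf (Concentration)}
If $\eps_n\to0$ and $x_n\to x$, then the measures $\nu^{\eps_n,x_n}$ are tight,
and each of their weak limit points gives full mass to $\arg\min U(x,\cdot)$.
\end{proposition}

Both theorems use the same construction of a limit point. The path
$X^\eps-\eps^\alpha B$ starts at $x_0$ and is $\|b\|_\infty$-Lipschitz, so the
laws of $X^\eps$ are tight. The occupation measure
$\mu^\eps(dr\,dy)=dr\,\delta_{Y^\eps_r}(dy)$ on $[0,T]\times\R^m$ has mass $T$,
and $\E\int|y|^2\,d\mu^\eps\le c$ by Proposition \ref{p:apriori}(b). So the laws
of $\mu^\eps$ are tight for the weak topology. By the theorems of Prokhorov and
Skorokhod, after passing to a subsequence there are copies $(X^n,\mu^n)$ of
$(X^{\eps_n},\mu^{\eps_n})$ that converge almost surely to a pair $(X,\mu)$.
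The first marginal of $\mu$ is Lebesgue measure, so
$\mu(dr\,dy)=dr\,\nu_r(dy)$ for a measurable family of probability measures
$\nu_r$.

For admissible $\phi$ and $t\in[0,T]$ we have, almost surely,
\begin{equation}\label{conv1}
I^n_t(\phi):=\int_{[0,t]\times\R^m}\phi(X^n_r,y)\,\mu^n(dr\,dy)
\ \longrightarrow\ I_t(\phi):=\int_0^t\int\phi(X_r,y)\,\nu_r(dy)\,dr.
\end{equation}
Indeed, replacing $X^n$ by $X$ on the left costs at most
$T\|\phi\|_*\|X^n-X\|_\infty$, and the bounded function
${\bf 1}_{\{r\le t\}}\phi(X_r,y)$ is continuous off the $\mu$-null set
$\{r=t\}$. Together with Proposition \ref{p:average}, this gives
\begin{equation}\label{conv2}
\int_0^t\bar\phi^{\eps_n}(X^n_r)\,dr\ \longrightarrow\ I_t(\phi)
\quad\mbox{in probability}.
\end{equation}

{\it Proof of Theorem \ref{main1}:} The components of $b$ are admissible, and
by \eqref{slow} the vector $X^n_t-x_0-I^n_t(b)$ has the law of
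$\eps_n^\alpha B_t$. So \eqref{conv1} gives \eqref{limit} almost surely for
each $t$, and then for all $t$ at once by continuity.

It remains to locate the support of $\nu_r$. The set
$\MA=\{(x,y):U(x,y)\le U(x,z)\mbox{ for all }z\}$ is closed. Hence
\[
\phi(x,y)=\min\{1,{\rm dist}((x,y),\MA)\}
\]
is admissible and vanishes exactly on $\MA$. If $x_n\to x$, then
$0\le\bar\phi^{\eps_n}(x_n)\le|x_n-x|+\nu^{\eps_n,x_n}(\phi(x,\cdot))\to0$ by
Proposition \ref{p:gibbs}. By bounded convergence the left side of
\eqref{conv2} tends to zero, so $I_T(\phi)=0$ almost surely. This says that
$\nu_r$ is supported on $\arg\min U(X_r,\cdot)$ for almost every $r$. For the
remaining $r$, replace $\nu_r$ by the point mass at the lexicographically first
global minimum. This does not affect \eqref{limit}. \qed

{\it Proof of Theorem \ref{main2}:} (a) Let
$\chi(x)=\min\{1,{\rm dist}(x,F^c)\}$, which is positive exactly on $F$. Take
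$\phi(x,y)=\chi(x)f(y)$ with $f$ bounded and continuous. By Lemma
\ref{l:laplace}, if $x_n\to x$ then
$\bar\phi^{\eps_n}(x_n)\to\chi(x)\nu^{0,x}(f)$, the limit being read as $0$
when $x\notin F$. So \eqref{conv2} gives
\[
\int_0^t\chi(X_r)\,\nu_r(f)\,dr=\int_0^t\chi(X_r)\,\nu^{0,X_r}(f)\,dr.
\]
Almost surely this holds for all $f$ in a countable measure determining class
and all rational $t$, hence for all $t$. Differentiating this identity and
\eqref{limit} proves (a).

(b) Since $h$ is continuous on the open set $F$, we have $h_E(x)=\{h(x)\}$
there. So (a) takes care of the times at which $X_t\in F$. At almost every
other time, \eqref{limit} and (U5) express $\dot X_t$ as an average of points
of the closed convex set $h_E(X_t)$. \qed

\section{Proof of Proposition \ref{p:apriori}}\label{s:apriori}

(a) Write $y=z+r\ell$ with $r\ge0$ and $|\ell|=1$. The left side equals
$r\int_0^r\langle\ell,D_y^2U(x,z+w\ell)\ell\rangle\,dw$. The integrand is at
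least $K_3$, except on an interval of length at most $2R$, where it is at least
$-M$.

(b) Taking $z=0$ in (a) gives
\begin{equation}\label{radial}
\langle\nabla_yU(x,y),y\rangle\ge K_3|y|^2-(A+M)|y|.
\end{equation}
So $U(x,\cdot)$ grows at least quadratically, and $\nu^{\eps,x}$ is well
defined. With $c_1=m+(A+M)^2/K_3$ we also get
\begin{equation}\label{lyap}
m\sigma^2-2\langle\nabla_yU(x,y),y\rangle\le c_1-K_3|y|^2.
\end{equation}

The coefficients of \eqref{slow}--\eqref{fast} are locally Lipschitz, so there
is a unique strong solution up to explosion. By It\^o's formula and
\eqref{lyap}, $e^{K_3t/\eps}(|Y^\eps_t|^2-c_1/K_3)$ is a local supermartingale
up to that time, and it is bounded below on bounded time intervals. Hence
$Y^\eps$ does not explode, and $\E|Y^\eps_t|^2\le|y_0|^2+c_1/K_3$ by Fatou's
lemma. Since $b$ is bounded, $X^\eps$ does not explode either. The same
argument applies to \eqref{frozen}.

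Finally, the left side of \eqref{lyap} multiplied by $e^{-2U/\sigma^2}$ is
$\sigma^2\,{\rm div}_y(y\,e^{-2U/\sigma^2})$. By the divergence theorem its
integral over $\B(0,r)$ is nonnegative. Therefore
$K_3\int_{\B(0,r)}|y|^2\,\nu^{\eps,x}(dy)\le c_1$ for every $r$. \qed

\section{Proof of Proposition \ref{p:average}}\label{s:average}

Let $P^{\eps,x}_u$ be the semigroup of \eqref{frozen}. We use the classical
fact that a nonexplosive gradient diffusion leaves its Gibbs measure invariant,
so that $\nu^{\eps,x}(P_u^{\eps,x}f)=\nu^{\eps,x}(f)$ for bounded Borel $f$;
see \cite[Section 2.2]{R07}. Fix $\Gamma'$ with $\Gamma<\Gamma'<C$. The first
lemma bounds the time that the frozen process needs to reach equilibrium.

\begin{lemma}\label{l:mix}
For all $x,y$, all $u>0$ and all Borel $f$ with $|f|\le1$,
\[
|P^{\eps,x}_uf(y)-\nu^{\eps,x}(f)|\le
\frac{c\,(1+|y|)}{u}\,e^{\Gamma'/(2\sigma^2)}.
\]
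\end{lemma}

{\it Proof:} Let $Z$ solve \eqref{frozen} from $y$. Let $Z'$ solve it from
$z\ne y$, with $dW_u$ replaced by its reflection
$dW_u-2\ell_u\langle\ell_u,dW_u\rangle$, where $\ell_u=(Z_u-Z'_u)/|Z_u-Z'_u|$.
The coefficients are locally Lipschitz off the diagonal, so this defines $Z'$
up to the meeting time $\zeta$. Put $Z'=Z$ afterwards. By L\'evy's
characterization the noise driving $Z'$ is a Brownian motion, so $Z'$ is a copy
of the frozen process started at $z$.

Before time $\zeta$ the noise in $Z-Z'$ is parallel to $Z-Z'$. So It\^o's
formula for $\rho_u=|Z_u-Z'_u|$ has no second order term:
\[
d\rho_u=\beta_u\,du+2\sigma\langle\ell_u,dW_u\rangle,\qquad
\beta_u=-\langle\nabla_yU(x,Z_u)-\nabla_yU(x,Z'_u),\ell_u\rangle.
\]
Here $\beta_u\le g(\rho_u)$ by \eqref{defg}. By Proposition
\ref{p:apriori}(a), also $\beta_u\le-1$ when $\rho_u\ge r_0:=(A+1)/K_3$. Put
$\tilde g(r)=g(r)+(\Gamma'-\Gamma)e^{-r}$, which has integral $\Gamma'$.
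Considering the cases $\rho_u<r_0$ and $\rho_u\ge r_0$ separately, we find
\[
\beta_u-\tilde g(\rho_u)\le-c_1,\qquad c_1:=\min\{(\Gamma'-\Gamma)e^{-r_0},1\}.
\]
Define $\Phi$ by $\Phi(0)=0$ and
$\Phi'(r)=\exp\big(-\frac1{2\sigma^2}\int_0^r\tilde g\big)$. Then
$0\le\Phi(r)\le r$, and the drift of $\Phi(\rho_u)$ is
\[
\beta_u\Phi'(\rho_u)+2\sigma^2\Phi''(\rho_u)
=(\beta_u-\tilde g(\rho_u))\,\Phi'(\rho_u)\le-c_1e^{-\Gamma'/(2\sigma^2)}.
\]
Stop at time $k$ or when $\rho$ leaves $(1/k,k)$, whichever comes first. Taking
expectations and letting $k\to\infty$ gives
$\E\zeta\le c_1^{-1}e^{\Gamma'/(2\sigma^2)}|y-z|$. Hence
\[
|P^{\eps,x}_uf(y)-P^{\eps,x}_uf(z)|\le2\,\P(\zeta>u)
\le\frac{2|y-z|}{c_1u}\,e^{\Gamma'/(2\sigma^2)}.
\]
Integrate in $z$ against $\nu^{\eps,x}$, and use invariance and Proposition
\ref{p:apriori}(b). \qed

The second lemma freezes the slow variable over a window of length
$\tau:=\sqrt\eps$. We write $\E_{x,y}$ for expectation when
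\eqref{slow}--\eqref{fast} starts at $(x,y)$.

\begin{lemma}\label{l:freeze}
For small $\eps$, all $x,y$ and all Borel $f$ with $|f|\le1$,
\[
|\E_{x,y}f(Y^\eps_\tau)-P^{\eps,x}_{\tau/\eps}f(y)|
\le c\,\frac{\eps^{1/4}+\eps^\alpha}{\sigma}.
\]
\end{lemma}

{\it Proof:} Rewrite \eqref{fast} as
\[
dY^\eps_t=-\frac1\eps\nabla_yU(x,Y^\eps_t)\,dt
+\frac\sigma{\sqrt\eps}(dW_t-v_t\,dt),\qquad
v_t=\frac{\nabla_yU(X^\eps_t,Y^\eps_t)-\nabla_yU(x,Y^\eps_t)}{\sigma\sqrt\eps}.
\]
Let $G=\tau^{-1/2}\sup_{t\le\tau}|B_t|$. Its law does not depend on $\eps$ and
has Gaussian tails. For $t\le\tau$ we have
$|X^\eps_t-x|\le\|b\|_\infty\tau+\eps^\alpha\sqrt\tau\,G$. So (U1) and
$\tau^2=\eps$ give
\begin{equation}\label{energy}
\int_0^\tau|v_t|^2\,dt\le
\frac{K_2^2}{\sigma^2}\big(\|b\|_\infty\,\eps^{1/4}+\eps^\alpha G\big)^2.
\end{equation}
Since $\eps^\alpha/\sigma\to0$ by (S1$'$), Novikov's condition holds for small
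$\eps$. Thus
\[
\frac{d\Q}{d\P}=\exp\Big(\int_0^\tau\langle v_t,dW_t\rangle
-\frac12\int_0^\tau|v_t|^2\,dt\Big)
\]
defines a probability measure, under which $W_t-\int_0^tv_r\,dr$ is a Brownian
motion on $[0,\tau]$ by Girsanov's theorem. Under $\Q$ the process
$u\mapsto Y^\eps_{\eps u}$ therefore solves \eqref{frozen}, and
$\E^\Q f(Y^\eps_\tau)=P^{\eps,x}_{\tau/\eps}f(y)$. By Pinsker's inequality,
\[
|\E_{x,y}f(Y^\eps_\tau)-\E^\Q f(Y^\eps_\tau)|^2
\le2\,\E_{x,y}\ln\frac{d\P}{d\Q}=\E_{x,y}\int_0^\tau|v_t|^2\,dt.
\]
Now apply \eqref{energy}. \qed

{\it Proof of Proposition \ref{p:average}:} By (S1$'$), $1/\sigma$ grows more
slowly than any power of $1/\eps$, and
$e^{\Gamma'/(2\sigma^2)}\le(2/\eps)^{\Gamma'/(2C)}$. Choose $\kappa$ with
$0<2\kappa<\min\{\frac14,\alpha,\frac12(1-\Gamma'/C)\}$. The two lemmas, with
$u=\tau/\eps=\eps^{-1/2}$, give
\begin{equation}\label{window}
|\E_{x,y}f(Y^\eps_\tau)-\nu^{\eps,x}(f)|\le c\,(1+|y|)\,\eps^{2\kappa}
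\qquad\mbox{whenever }|f|\le1.
\end{equation}

We may assume $\|\phi\|_*\le1$. Let $(\FA_r)$ be the filtration of $(B,W)$, and
put $\xi_r=\phi(X^\eps_r,Y^\eps_{r+\tau})-\bar\phi^\eps(X^\eps_r)$. This
variable is $\FA_{r+\tau}$-measurable and bounded by $2$. The Markov property,
\eqref{window} and Proposition \ref{p:apriori}(b) give
$\E|\E[\xi_r\mid\FA_r]|\le c\,\eps^{2\kappa}$. Conditioning on $\FA_{r'}$, we
get $|\E[\xi_r\xi_{r'}]|\le c\,\eps^{2\kappa}$ whenever $r'\ge r+\tau$.
Therefore
\[
\E\Big(\int_0^t\xi_r\,dr\Big)^2\le8T\tau+c\,T^2\eps^{2\kappa}
\le c\,\eps^{2\kappa}.
\]
It remains to remove the time shift. Comparing both integrals below with
$\int_0^t\phi(X^\eps_{r+\tau},Y^\eps_{r+\tau})\,dr$, we have
\[
\E\left|\int_0^t\phi(X^\eps_r,Y^\eps_r)\,dr
-\int_0^t\phi(X^\eps_r,Y^\eps_{r+\tau})\,dr\right|
\le2\tau+\int_0^t\E|X^\eps_{r+\tau}-X^\eps_r|\,dr\le c\,\eps^{1/4}.
\]
The last two displays prove the proposition. \qed

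\section{Proof of Proposition \ref{p:gibbs}}\label{s:gibbs}

Tightness follows from Proposition \ref{p:apriori}(b). Suppose $z$ is not a
global minimum of $U(x,\cdot)$, and pick $y$ with $U(x,y)<U(x,z)$. By
continuity there are $r,\theta>0$ such that
$U(x_n,z+w)\ge U(x_n,y+w)+\theta$ for $|w|<r$ and large $n$. Then
\[
\nu^{\eps_n,x_n}(\B(z,r))\le
e^{-2\theta/s(\eps_n)^2}\,\nu^{\eps_n,x_n}(\B(y,r))\longrightarrow0.
\]
So every limit point gives zero mass to the open ball $\B(z,r)$, and $z$ is not
in its support. \qed

\begin{appendices}

\section{Laplace's Principle}\label{a:laplace}

The following lemma is Hwang's formula \cite{H80} with a parameter, as in
\cite[Lemma C.1(b)]{ABKS}.

\begin{lemma}\label{l:laplace}
If $\eps_n\to0$ and $x_n\to x\in F$, then $\nu^{\eps_n,x_n}\to\nu^{0,x}$
weakly. Also, $h$ is continuous on $F$.
\end{lemma}

{\it Proof:} Let $x$ be interior to $D_L$. Choose $\lambda>0$ and disjoint balls
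$\B_i$ centred at $y_i(x)$, $1\le i\le L$, such that
$D^2_yU(x_n,\cdot)\ge\lambda I$ on each of them for large $n$. The global minima
of $U(x_n,\cdot)$ stay bounded by \eqref{radial}, and their accumulation points
minimize $U(x,\cdot)$. So for large $n$ they all lie in $\bigcup_i\B_i$. There
are $L$ of them, and by strict convexity no ball contains two. Hence each $\B_i$
contains exactly one, say $y_i^n$, and $y^n_i\to y_i(x)$. By \eqref{defh} this
gives $h(x_n)\to h(x)$.

Write $\sigma_n=s(\eps_n)$ and $U_n=U(x_n,\cdot)-\min U(x_n,\cdot)$. By Taylor's
formula, $2U_n(y^n_i+\sigma_nz)/\sigma_n^2$ tends to $\langle z,H_i(x)z\rangle$,
and it is at least $\lambda|z|^2$ when $y_i^n+\sigma_nz\in\B_i$. Dominated
convergence yields
\[
\sigma_n^{-m}\int_{\B_i}e^{-2U_n(y)/\sigma_n^2}\,dy\ \longrightarrow\
\int_{\R^m}e^{-\langle z,H_i(x)z\rangle}\,dz=\pi^{m/2}(\det H_i(x))^{-1/2}.
\]
By Proposition \ref{p:gibbs} the sequence is tight and every limit point is
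carried by the points $y_i(x)$. The last display shows that its weights are
those of $\nu^{0,x}$. \qed

\section{Details of Example \ref{counter}}\label{a:counter}

Write $U(x,y)=y^4(y^2-1)^2+q(x,y)$. Then $0\le q\le\min\{1,x^2\}$, and the first
and second derivatives of $q$ are bounded.

\medskip
{\it The hypotheses of \cite{ABKS}.} Assumptions (B1), (U1), (U2$'$) and (U4)
are immediate, and $U$ is bounded on $\{|y|\le R\}$. The remaining part of
their (U2) asks that, for some $\eta>1$,
\[
\sup_{x,y}\Big[\frac1{\pi e\lambda}\Big(\partial_y^2U
-\frac{(\partial_yU)^2}{a}\Big)+2U\Big]\le M\lambda^{\eta/(\eta-1)}
\qquad\mbox{for }0<a\le1\le\lambda.
\]
We have $\partial_y^2U-(\partial_yU)^2\le c-y^{14}$ and $U\le c+y^8$. So the
bracket is at most $c+2y^8-y^{14}/(\pi e\lambda)\le c\lambda^{4/3}$, and
$\eta=4$ works for large $M$.

Their (U3) has two parts. First, $U(x,\cdot)$ must have finitely many critical
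points. This holds because it is a nonconstant rational function. Second,
$\Lambda=\sup_x[V^1(x)-V^2(x)]$ must be finite. Here $V^l(x)$ is the least total
action of a forest with $l$ roots on the set of global minima, and the action of
a path $\varphi$ is $\int|\dot\varphi+\partial_yU(x,\varphi)|^2$. There are
always at least two global minima, and $0\le V^2\le V^1$. Joining neighbouring
minima at unit speed inside $[-1,1]$ bounds $V^1$ uniformly in $x$.

\medskip
{\it The averaged drift near $0$.} Let $|x|\le\sigma$. Then $U\le2\sigma^2$ for
$|y|\le\sqrt\sigma$, while $U\ge4^{-4}(|y|-1)^2$ for $|y|\ge1/4$. Hence
\[
\nu^{\eps,x}(|y|\ge1/4)\le
\frac{\int_\R\exp\big(-2\cdot4^{-4}(|y|-1)^2/\sigma^2\big)\,dy}
{2e^{-4}\sqrt\sigma}\le c\sqrt\sigma.
\]
Since $b\le-1/\sqrt2$ for $|y|<1/4$, it follows that
$\bar b^\eps\le0$ on $[-\sigma,\sigma]$ for small $\eps$.

\medskip
{\it The limit.} Let $\psi$ be smooth and nondecreasing, equal to $0$ on
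$(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$\phi(x,y)=\sigma^{-1}\psi'(x/\sigma)\,b(x,y)$. Then
$\|\phi\|_*\le c\sigma^{-2}$, and $\bar\phi^\eps\le0$ everywhere for small
$\eps$. By It\^o's formula, Proposition \ref{p:average} and (S1$'$),
\[
\P(X^\eps_t\ge\sigma)\le\E\,\psi(X^\eps_t/\sigma)
\le\E\int_0^t\phi(X^\eps_r,Y^\eps_r)\,dr+\frac{c\,\eps^{2\alpha}}{\sigma^2}
\le c\,\frac{\eps^\kappa+\eps^{2\alpha}}{\sigma^2}\longrightarrow0.
\]
So every limit point satisfies $X_t\le0$ for all $t$, almost surely. This
already rules out the Filippov solution $x(t)=t$. Moreover, by Theorem
\ref{main1}, $X$ has slope $1$ on any interval on which it is negative. As
$X_0=0$, it can never become negative. Thus $X\equiv0$. \qed

\end{appendices}

\end{document}
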